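\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title{A short proof of the Magee--Naud theorem\\ on random Schottky surfaces}
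\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Schottky surface whose limit set has Hausdorff dimension $\delta$.
Magee and Naud showed that, with probability tending to one, a random cover of
$X$ of large degree has no new resonances in a given compact subset of
$\{\,\Re(s)>\frac{\delta}{2}\,\}$.

We give a short proof that does not use strong convergence or any other result
on random matrices. Apart from the standard description of resonances by
transfer operators and the convergence of the Poincar\'e series, it needs only
Cauchy's formula, Lagrange interpolation, and elementary facts about words in a
free group.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=\Lambda\backslash\hh$ be a \emph{Schottky surface}. This means that $X$
is a complete, connected, orientable hyperbolic surface of infinite area, that
it has no cusps, and that $\Lambda$ is finitely generated and non-abelian. Let
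$\delta\in(0,1)$ be the Hausdorff dimension of the limit set of $\Lambda$.

Our subject is the spectral gap of a typical cover of $X$. We recall the
definitions, referring to \cite{Borthwick} for a full account. The resolvent
$(\Delta_X-s(1-s))^{-1}$ of the Laplacian, viewed as a map
$C_0^\infty(X)\to C^\infty(X)$, continues meromorphically to all $s\in\C$
\cite{MM}. Its poles are the \emph{resonances} of $X$, and the rank of the
residue at a pole is its multiplicity. They form a multiset $\mathcal{R}_X$.
Every finite cover of $X$ inherits these resonances, and the question is how far
to the right it can have new ones. A conjecture of Jakobson and Naud \cite{JN}
singles out $\Re(s)=\frac{\delta}{2}$ as the best possible barrier.

Let $X_n$ be the cover of degree $n$ defined by a uniformly random homomorphism
$\Lambda\to S_n$. We prove the following theorem of Magee and Naud
\cite[Thm.~1.1]{MN2}.

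\begin{thm}\label{thm:main}
Let $\K$ be a compact subset of $\{\,s:\Re(s)>\frac{\delta}{2}\,\}$. With
probability tending to one as $n\to\infty$, we have the equality of multisets
\[
\mathcal{R}_{X_n}\cap\K=\mathcal{R}_X\cap\K .
\]
More precisely, for each $\epsilon\in(0,1)$ it fails with probability
$O(n^{-1+\epsilon})$, where the implied constant depends on $X$, $\K$ and
$\epsilon$.
\end{thm}

The rate is a by-product, and we claim novelty only for the proof.

Theorem \ref{thm:main} has a well known counterpart for graphs. Alon
\cite{Alon} conjectured, and Friedman \cite{Friedman} proved, that random regular
graphs have an almost optimal spectral gap. Friedman's conjecture \cite{FriedmanRel}
for random covers of a fixed graph was proved by Bordenave and Collins \cite{BC}.
They established \emph{strong convergence}: on the orthogonal complement of the
constants, the norm of any polynomial in independent random permutation matrices
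tends to its norm in the regular representation of the free group.

For Schottky surfaces, the first result was \cite{MN1}, which has
$\frac{3\delta}{4}$ in place of $\frac{\delta}{2}$. The proof of Theorem
\ref{thm:main} in \cite{MN2} adapts the path decomposition of \cite{BC}, with its
removal of tangles and its enumeration of paths, and imports several of the
estimates of that paper.

The simplest earlier proof that we know of comes in two parts. Calder\'on, Magee
and Naud \cite{CMN} deduce the theorem from strong convergence. They pass to
polynomials with operator coefficients, bound the limiting operators by an
inequality of Buchholz \cite{Buchholz} together with estimates in Bergman spaces,
and control the variation in $s$. Strong convergence is in turn proved by the
\emph{polynomial method} of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}.
There one applies the Markov brothers' inequality to expected traces as functions
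of $\frac1n$, extends the resulting expansion to smooth test functions by Fourier
analysis, and locates the support of a Schwartz distribution by a spectral
estimate in the regular representation.

The proof given here replaces both parts and needs none of the tools just listed.
It starts from the observation that sharp norm bounds are more than the theorem
requires. The $\ell$th power of the transfer operator has an exponential margin
in $\ell$, so we can afford to lose any constant that is independent of $\ell$.
This leads to three simplifications.

\begin{itemize}
\item Cauchy's formula reduces the theorem to a norm bound for finitely many
elements of the group algebra. They have scalar coefficients and do not depend on
$s$ (\S\ref{sec:proof}). We measure them against a single weight $\omega$ with
$\omega*\omega\le\omega$ (Lemma \ref{lem:weight}). This takes the place of all
analysis in the regular representation.

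\item Since a constant may be lost, one explicit test polynomial is enough,
namely $\bigl(1-(1-y/m)^m\bigr)^k$ with $m$ fixed and $k$ of order $\log n$.

\item Since its degree is only logarithmic, the error in the $\frac1n$ expansion
can be bounded by Lagrange interpolation at a \emph{bounded} number of points
(Lemma \ref{lem:extrapolation}).
\end{itemize}

We do not recover strong convergence itself.

Several ideas are taken from earlier work. The central one is due to \cite{CGTV}:
test against a bounded polynomial, and use the trivial bound for covers of
\emph{other} degrees to control the expansion in $\frac1n$. Our argument is a
stripped down form of that method. Truncation of the expansion appears in the
work of Magee, Puder and van Handel \cite{MPvH}, and our interpolation step is a
version of Richardson extrapolation. The exposure argument in \S\ref{sec:perm}
goes back to Broder and Shamir \cite{BS}, and the rationality and the first order
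term found there are due to Nica \cite{Nica}; see also \cite{LP}. Weights with
$\omega*\omega\le\omega$ are a classical source of Banach algebras, and we
organize the cancellation in a product as in the proof of Haagerup's inequality
\cite{Haagerup}. Inequalities of Haagerup type were combined with the polynomial
method by Magee and de la Salle \cite{MdlS}. The way we cut up a proper power
comes from \cite[Lemma 2.4]{FriedmanRel} and \cite{MN1}.

\section{Preliminaries}

The three published results that we use are the uniformization in
\S\S\ref{subsec:schottky}, the convergence \eqref{eq:poincare}, and Theorem
\ref{thm:zeta}. All three are deterministic, and they or their equivalents are
common to all the proofs mentioned above.

\subsection{Schottky groups and the Poincar\'e series}\label{subsec:schottky}

By a theorem of Button \cite{Button}, we may assume that $\Lambda$ is given as
follows. Let $\mathcal{I}=\{1,\dots,2d\}$ with $d\ge2$, and let
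$\bar i=i+d \bmod 2d$. There are open discs $D_i\subset\C$, $i\in\mathcal{I}$,
centered on $\R$ and with disjoint closures, and matrices
$\gamma_i\in\SL_2(\R)$ such that
\[
\gamma_{\bar i}=\gamma_i^{-1},\qquad
\gamma_i\bigl(\hat\C\setminus D_{\bar i}\bigr)=\overline{D_i}.
\]
The group $\Lambda$ is freely generated by $\gamma_1,\dots,\gamma_d$. We put
$\D\eqdf\bigcup_iD_i$.

We write $e$ for the identity and $|g|$ for the word length of $g\in\Lambda$. A
product $g_1\cdots g_m$ is \emph{reduced} if its length is $|g_1|+\dots+|g_m|$;
factors equal to $e$ are allowed. If $g=\gamma_{i_1}\cdots\gamma_{i_q}$ is reduced
and $q\ge1$, we write $g\to j$ when $j\ne\overline{i_q}$. Induction on $q$ gives
\begin{equation}\label{eq:pingpong}
g\bigl(\hat\C\setminus D_{\overline{i_q}}\bigr)\subset\overline{D_{i_1}},
\qquad\text{and}\qquad
g\bigl(\overline{D_j}\bigr)\subset\D_0\quad\text{if }g\to j,
\end{equation}
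where $\D_0\eqdf\bigcup_{\gamma_i\to j}\gamma_i(\overline{D_j})$ is a compact
subset of $\D$.

Let $\|g\|$ be the norm of the matrix $g$ acting on Euclidean $\R^2$. Then
$\|g\|=\|g^{-1}\|\ge1$ and $\|gh\|\le\|g\|\|h\|$, and $2\log\|g\|$ is the
hyperbolic distance from $\ii=\sqrt{-1}$ to $g(\ii)$. The exponent of convergence
of the Poincar\'e series is $\delta$ (\cite{Patterson,Sullivan}, see
\cite[Ch.~14]{Borthwick}), so
\begin{equation}\label{eq:poincare}
\sum_{g\in\Lambda}\|g\|^{-2t}<\infty\qquad\text{for }t>\delta .
\end{equation}

\subsection{Random covers and the group algebra}

Let $\phi_n$ be uniformly random in $\Hom(\Lambda,S_n)$. Equivalently,
$\phi_n(\gamma_1),\dots,\phi_n(\gamma_d)$ are independent uniform permutations.
The cover $X_n$ is the quotient of $\hh\times\{1,\dots,n\}$ by the action
$g(z,p)=(g(z),\phi_n(g)p)$. Let $\rho_n^0$ be the unitary representation of
$\Lambda$, by permutation of coordinates, on the vectors in $\C^n$ with sum zero.
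If $\fix$ denotes the number of fixed points, then
\begin{equation}\label{eq:character}
\tr\rho_n^0(g)=\fix\phi_n(g)-1 .
\end{equation}

Elements of the group algebra $\C[\Lambda]$ are finite sums $a=\sum_ga(g)\,g$. We
put $a^*\eqdf\sum_g\overline{a(g)}\,g^{-1}$ and $\|a\|_1\eqdf\sum_g|a(g)|$. A
unitary representation $\rho$ extends linearly to $\C[\Lambda]$, and the operator
norm satisfies $\|\rho(a)\|_{\op}\le\|a\|_1$.

\subsection{Transfer operators and resonances}

Suppose that $g\to j$ and $z\in\overline{D_j}$. The pole $g^{-1}(\infty)$ is real,
and it lies outside $\overline{D_j}$ by \eqref{eq:pingpong}. So it differs from
$\Re(z)$, and therefore $g'(z)\notin(-\infty,0]$. We define $g'(z)^s$ by the
principal branch of the logarithm. It is holomorphic near $\overline{D_j}$.

Let $\rho$ be a unitary representation of $\Lambda$ on a finite dimensional space
$V$. The transfer operator acts on square integrable holomorphic functions
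$f:\D\to V$ by
\[
\LL_{s,\rho}f(z)\eqdf\sum_{i\,:\,\gamma_i\to j}
\gamma_i'(z)^s\rho(\gamma_i^{-1})f(\gamma_i(z)),\qquad z\in D_j .
\]
The chain rule for the powers $g'(z)^s$ holds for real $z$, where the derivatives
are positive, and so on all of $D_j$. Thus for $\ell\ge1$
\begin{equation}\label{eq:iterate}
\LL_{s,\rho}^\ell f(z)=\sum_{|g|=\ell,\ g\to j}
g'(z)^s\rho(g^{-1})f(g(z)),\qquad z\in D_j .
\end{equation}

For $Y=X$ or $Y=X_n$, the Selberg zeta function $Z_Y(s)$ is the entire
continuation of $\prod_c\prod_{k\ge0}\bigl(1-\exp(-(s+k)\,\mathrm{length}(c))\bigr)$,
where $c$ runs over the oriented primitive closed geodesics of $Y$.

\begin{thm}\label{thm:zeta}
The following hold for every value of $\phi_n$.
\begin{enumerate}
\item \textup{(\cite{PP}, \cite[Thm.~10.1]{Borthwick})} In $\Re(s)>0$, the zeros
of $Z_Y$ are the resonances of $Y$, with the same multiplicities.
\item \textup{(\cite[Prop.~4.4]{MN1})} The operator $\LL_{s,\rho_n^0}$ is trace
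class, the Fredholm determinant below is entire in $s$, and
$Z_{X_n}(s)=Z_X(s)\det(1-\LL_{s,\rho_n^0})$.
\end{enumerate}
\end{thm}

In particular, if $\Re(s)>0$ and $1$ is not an eigenvalue of $\LL_{s,\rho_n^0}$,
then $s$ has the same multiplicity, possibly zero, in $\mathcal{R}_{X_n}$ and in
$\mathcal{R}_X$.

\subsection{Deterministic bounds}

We begin with the usual distortion estimates, expressed through the matrix norm.

\begin{lem}\label{lem:distortion}
There are a constant $C_0\ge1$ and an integer $L\ge1$, depending only on the
Schottky data, with the following properties.
\begin{enumerate}
\item If $g\to j$ and $z\in\overline{D_j}$, then
$C_0^{-1}\|g\|^{-2}\le|g'(z)|\le C_0\|g\|^{-2}$.
\item If the product $gh$ is reduced, then $\|gh\|\ge C_0^{-1}\|g\|\|h\|$.
\item For all $g\in\Lambda$, $\|g\|\ge2^{\lfloor|g|/L\rfloor}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $g_{11},g_{12},g_{21},g_{22}$ be the entries of $g$. Apply
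\eqref{eq:pingpong} to $g$ and to $g^{-1}$. The points $g(z)$,
$g(\infty)=g_{11}/g_{21}$ and $g^{-1}(\infty)=-g_{22}/g_{21}$ lie in the bounded
set $\overline{\D}$, and the last one lies in a closed disc other than
$\overline{D_j}$. Hence
\[
|g_{21}z+g_{22}|=|g_{21}|\,|z-g^{-1}(\infty)|\asymp|g_{21}| ,
\]
and each of $g_{11}$, $g_{22}$ and $g_{12}=(g_{21}z+g_{22})g(z)-g_{11}z$ is
$O(|g_{21}|)$. So $\|g\|\asymp|g_{21}z+g_{22}|=|g'(z)|^{-1/2}$.

2. We may assume $g,h\neq e$. Choose $j$ with $h\to j$ and choose $z\in D_j$. If
$\gamma_i$ is the first letter of $h$, then $h(z)\in\overline{D_i}$, $g\to i$ and
$gh\to j$. Apply part 1 to the three derivatives in $(gh)'(z)=g'(h(z))h'(z)$, and
enlarge $C_0$.

3. By \eqref{eq:poincare} there is $L$ such that $\|h\|\ge2C_0$ whenever
$|h|\ge L$. If $|g|\ge L$, cut $g$ into $\lfloor|g|/L\rfloor$ subwords of length
at least $L$ and use part 2. If $|g|<L$ the claim is $\|g\|\ge1$.
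\end{proof}

Fix $r>\frac{\delta}{2}$. By \eqref{eq:poincare}, the sum
$S\eqdf\sum_g\|g\|^{-4r}$ is finite. This is how the threshold
$\frac{\delta}{2}$ enters the proof. With $\kappa\eqdf(7C_0^{4r}S)^{-1}$, define
\[
\omega(g)\eqdf\frac{\kappa}{(1+|g|)^2\,\|g\|^{2r}},\qquad
\|a\|_\omega\eqdf\max_{g\in\Lambda}\frac{|a(g)|}{\omega(g)}
\quad\text{for }a\in\C[\Lambda].
\]

\begin{lem}\label{lem:weight}
The weight $\omega$ has the following properties.
\begin{enumerate}
\item $\|a^*\|_\omega=\|a\|_\omega$ and
$\|ab\|_\omega\le\|a\|_\omega\|b\|_\omega$ for all $a,b\in\C[\Lambda]$.
\item $\sum_{j\ge2}\sum_{h\ne e}\omega(h^j)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The first claim holds because $\omega(g^{-1})=\omega(g)$. For the second we
must show that $\sum_{g_1g_2=g}\omega(g_1)\omega(g_2)\le\omega(g)$. Carrying out
the cancellation in $g_1g_2$, we write
\[
g_1=uv,\qquad g_2=v^{-1}w,\qquad g=uw,
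\]
with all three products reduced. Given $g$, the pair $(g_1,g_2)$ is determined by
$t\eqdf|u|$ and $v$. We have $|g_1|\ge t$ and $|g_2|\ge|g|-t$, and Lemma
\ref{lem:distortion} gives
\[
\|g_1\|\|g_2\|\ge C_0^{-2}\|u\|\|v\|^2\|w\|\ge C_0^{-2}\|v\|^2\|g\| .
\]
Summing over $v$ and $t$,
\[
\sum_{g_1g_2=g}\omega(g_1)\omega(g_2)\le
\frac{\kappa^2C_0^{4r}S}{\|g\|^{2r}}
\sum_{t=0}^{|g|}\frac1{(1+t)^2(1+|g|-t)^2}.
\]
Since $(\alpha\beta)^{-2}\le2(\alpha+\beta)^{-2}(\alpha^{-2}+\beta^{-2})$ for
$\alpha,\beta>0$, the last sum is at most
$4\cdot\frac{\pi^2}{6}(2+|g|)^{-2}\le7(1+|g|)^{-2}$. The choice of $\kappa$
finishes the proof.

2. Write $h$ as a reduced product $uvu^{-1}$ with $v\ne e$ cyclically reduced. For
$j\ge2$ the product $h^j=u\cdot v\cdot v\cdot v^{j-2}\cdot u^{-1}$ is reduced. So
$|h^j|\ge j$, and $\|h^j\|\ge C_0^{-4}\|u\|^2\|v\|^2$ by Lemma
\ref{lem:distortion}. The double sum is therefore at most
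$\kappa\,C_0^{8r}S^2\sum_{j\ge2}j^{-2}$.
\end{proof}

\section{Words in random permutations}\label{sec:perm}

Everything we need to know about random permutations is in the next lemma.

\begin{lem}\label{lem:words}
For each $g\in\Lambda$ there is a rational function $\Phi_g$ with the following
properties, where $Q$ is any positive integer with $Q\ge|g|$.
\begin{enumerate}
\item $\E[\fix\phi_N(g)]=N\,\Phi_g(\frac1N)$ for all $N\ge2Q$.
\item On the complex disc $|x|\le\frac1{2Q}$, $\Phi_g$ has no pole and
$|\Phi_g(x)|\le4^Q$.
\item $\Phi_e=1$. If $g\ne e$, then $\Phi_g(0)=0$ and
$\Phi_g'(0)=1+\#\{\,(h,j):j\ge2,\ h^j=g\,\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\ne e$. The number of fixed points and the number of roots are both
invariant under conjugation. So we may assume that
$g=\gamma_{i_q}\cdots\gamma_{i_1}$ is cyclically reduced, with $1\le q\le Q$. Put
$\sigma_i=\phi_N(\gamma_i)$, $p_0=1$ and $p_t=\sigma_{i_t}(p_{t-1})$. By symmetry,
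$\E[\fix\phi_N(g)]=N\,\Prob[p_q=p_0]$.

Reveal $p_1,\dots,p_q$ one at a time, and draw a graph while doing so. Its
vertices are the points visited. It has one edge for each revealed relation
$\sigma_i(p)=p'$, which we identify with the relation $\sigma_{\bar i}(p')=p$. If
$\sigma_{i_t}(p_{t-1})$ has already been revealed, step $t$ is \emph{forced} and
we give it weight $1$. Otherwise let $\nu\le q$ be the number of points visited so
far, and let $\mu\le\nu$ be the number of them that have been revealed as values
of $\sigma_{i_t}$. Given the past, $p_t$ is uniform among the other $N-\mu$
points. With $x=\frac1N$, it is therefore
\begin{itemize}
\item a new point, with probability $\dfrac{1-\nu x}{1-\mu x}$, or
\item one of $\nu-\mu$ old points, each with probability $\dfrac{x}{1-\mu x}$. We
call this a \emph{collision}.
\end{itemize}
Take these rational functions of $x$ as the weights of the outcomes. If we name
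the points by their order of appearance, the possible histories form a finite
weighted tree of depth $q$ that does not depend on $N\ge2q$. Define $\Phi_g(x)$ to
be the sum, over the histories with $p_q=p_0$, of the product of the $q$ weights.
Then part 1 holds.

If $|x|\le\frac1{2Q}$, then at any step the moduli of the weights of all the
outcomes add up to at most $(1+2Q|x|)/(1-Q|x|)\le4$. This gives part 2.

For part 3, consider a history with $p_q=p_0$ and $c$ collisions. It contributes
$x^c(1+O(x))$ to $\Phi_g$. Its graph is connected and has
\[
\#\text{edges}-\#\text{vertices}=c-1 .
\]
Since $g$ is cyclically reduced, the closed path $p_0,\dots,p_q$ never backtracks,
even at its base point. So every vertex has degree at least two, where a loop
counts twice. It follows that $c\ge1$, and hence $\Phi_g(0)=0$. If $c=1$, all the
degrees equal two. The graph is then a cycle, around which the path winds $j\ge1$
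times, and $g=h^j$ where $h$ is the word read in one circuit.

Conversely, if $g=h^j$ with $j\ge1$, then $h$ is cyclically reduced and the word
of $g$ consists of $j$ copies of the word of $h$. Winding $j$ times around a cycle
that spells $h$ is then a possible history: it has $|h|-1$ steps to new points,
one collision, and only forced steps afterwards. So $\Phi_g'(0)$ is the number of
pairs $(h,j)$ with $j\ge1$ and $h^j=g$.
\end{proof}

\section{Trace method with a bounded polynomial}\label{sec:trace}

In this section we prove the following norm bound. What matters is that $\eta$
does not depend on the support of $a$.

\begin{prop}\label{prop:norm}
For each $\epsilon\in(0,1)$ there is $\eta>0$ such that every $a\in\C[\Lambda]$
with $\|a\|_\omega\le\eta$ satisfies
\[
\Prob\bigl[\,\|\rho_n^0(a)\|_{\op}\ge1\,\bigr]=O(n^{-1+\epsilon}).
\]
The implied constant may depend on $a$, $\epsilon$ and $\omega$.
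\end{prop}

\subsection{Extrapolation in the degree of the cover}

\begin{lem}\label{lem:extrapolation}
For each integer $A\ge1$ there is a constant $C_A$ with the following property.
Let $M\ge2$ be an integer and let $\Psi$ be holomorphic near the disc
$|x|\le\frac1M$. Suppose that $|\Psi|\le M^A$ on this disc, and that
$|\Psi(\frac1N)|\le1$ for all integers $N\ge M^2$. Then
\[
|\Psi(x)-\Psi(0)-\Psi'(0)x|\le C_AM^4|x|^2\qquad\text{for }|x|\le M^{-2}.
\]
\end{lem}

\begin{proof}
Write $\Psi(y/M^2)=\sum_{j\ge0}c_jy^j$. Cauchy's estimate on the circle $|y|=M$
gives $|c_j|\le M^{A-j}$, so $\sum_{j\ge A}|c_j|\le2$. Taking
$N=M^2,2M^2,\dots,AM^2$, we see that the polynomial $\sum_{j<A}c_jy^j$ has modulus
at most $3$ at the $A$ points $y=1,\frac12,\dots,\frac1A$. By Lagrange
interpolation, its coefficients are bounded in terms of $A$ alone. Hence
$\sum_{j\ge0}|c_j|\le C_A$, and so $|\sum_{j\ge2}c_jy^j|\le C_A|y|^2$ for
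$|y|\le1$. Now put $y=M^2x$.
\end{proof}

\subsection{Norm of $\rho_n^0(a)$}

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Put $\theta\eqdf2^{-1-10/\epsilon}$ and $\eta\eqdf\sqrt{\theta/2}$, and let
$\|a\|_\omega\le\eta$.

\medskip\noindent\emph{Step 1: replacing $a$ by a contraction.}
Choose a positive integer $m\ge\|a\|_1^2$ and set
\[
b\eqdf P(a^*a)\in\C[\Lambda],\qquad P(y)\eqdf1-\Bigl(1-\frac ym\Bigr)^m .
\]
For every $N$ and every value of $\phi_N$, the operator $\rho_N^0(a^*a)$ is
self-adjoint with spectrum in $[0,m]$. On this interval
$1-\exp(-y)\le P(y)\le1$. Therefore
\begin{equation}\label{eq:contraction}
0\le\rho_N^0(b)\le1,\qquad\text{and}\qquad
\|\rho_N^0(a)\|_{\op}\ge1\ \Longrightarrow\ \|\rho_N^0(b)\|_{\op}\ge\tfrac12 .
\end{equation}
As $P$ has no constant term, part 1 of Lemma \ref{lem:weight} gives
\begin{equation}\label{eq:bsmall}
\|b\|_\omega\le\sum_{j=1}^m\binom mj\Bigl(\frac{\eta^2}{m}\Bigr)^j
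\le\exp(\eta^2)-1\le2\eta^2=\theta .
\end{equation}

\medskip\noindent\emph{Step 2: the expected trace of a power of $b$.}
Fix positive integers $R$ and $A$ such that $b$ is supported on words of length at
most $R$ and $2\cdot4^R\|b\|_1\le2^A$. They do not depend on $n$. Let
\[
k\eqdf\Bigl\lfloor\frac\epsilon5\log_2n\Bigr\rfloor,\qquad M\eqdf2^k,
\qquad\text{so that}\qquad\tfrac12n^{\epsilon/5}<M\le n^{\epsilon/5}.
\]
We may assume that $n$ is so large that $k\ge1$ and $M\ge2kR$. The element $b^k$
is supported on words of length at most $Q\eqdf kR$. Define
\[
\Psi(x)\eqdf\sum_{g\in\Lambda}b^k(g)\bigl(\Phi_g(x)-x\bigr).
\]
By part 2 of Lemma \ref{lem:words}, $\Psi$ is holomorphic near the disc
$|x|\le\frac1M$, and on this disc
\[
|\Psi(x)|\le\|b\|_1^k\,(4^{kR}+1)\le M^A .
\]
For $N\ge M^2$, part 1 of Lemma \ref{lem:words}, \eqref{eq:character} and
\eqref{eq:contraction} give
\[
\Psi\Bigl(\frac1N\Bigr)=\frac1N\,\E\bigl[\tr\rho_N^0(b)^k\bigr]\in[0,1].
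\]
So Lemma \ref{lem:extrapolation} applies. Since $n\ge M^2$, we may take
$x=\frac1n$ there, and we get
\begin{equation}\label{eq:trace}
\E\bigl[\tr\rho_n^0(b)^k\bigr]\le n|\Psi(0)|+|\Psi'(0)|+\frac{C_AM^4}{n}.
\end{equation}

\medskip\noindent\emph{Step 3: the two main terms.}
By part 3 of Lemma \ref{lem:words},
\[
\Psi(0)=b^k(e),\qquad
\Psi'(0)=-b^k(e)+\sum_{j\ge2}\sum_{h\ne e}b^k(h^j).
\]
By \eqref{eq:bsmall} and part 1 of Lemma \ref{lem:weight}, we have
$|b^k(g)|\le\theta^k\omega(g)$ for all $g$. Part 2 of that lemma now shows that
$\Psi(0)$ and $\Psi'(0)$ are both $O(\theta^k)$.

By \eqref{eq:contraction}, the random variable $\tr\rho_n^0(b)^k$ is non-negative,
and it is at least $2^{-k}$ when $\|\rho_n^0(a)\|_{\op}\ge1$. Hence
\eqref{eq:trace} gives
\[
\Prob\bigl[\,\|\rho_n^0(a)\|_{\op}\ge1\,\bigr]
\le2^k\,\E\bigl[\tr\rho_n^0(b)^k\bigr]
=O\Bigl(n(2\theta)^k+\frac{M^5}{n}\Bigr).
\]
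Finally, $(2\theta)^k=M^{-10/\epsilon}=O(n^{-2})$ and $M^5\le n^\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $r_1\eqdf\min_{s\in\K}\Re(s)$. Choose $r\in(\frac\delta2,r_1)$ and use it to
define $\omega$. Let $\eta$ be the constant that Proposition \ref{prop:norm}
provides for the given $\epsilon$. Let $\ell\ge1$ be an integer, which we will
choose below independently of $n$.

Consider the finitely many elements
\begin{equation}\label{eq:signs}
a=\sum_{|g|=\ell}\pm\,\eta\,\omega(g)\,g ,
\end{equation}
one for each choice of signs. By Proposition \ref{prop:norm} and a union bound,
with probability $1-O(n^{-1+\epsilon})$ they all satisfy
$\|\rho_n^0(a)\|_{\op}\le1$. Assume from now on that this event holds. If $b$ is
supported on words of length $\ell$ and $\|b\|_\omega\le\eta$, then the real and
imaginary parts of $b$ lie in the convex hull of the elements \eqref{eq:signs}. By
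scaling,
\begin{equation}\label{eq:uniform}
\|\rho_n^0(b)\|_{\op}\le2\eta^{-1}\|b\|_\omega
\quad\text{for every $b$ supported on words of length $\ell$.}
\end{equation}

Suppose that $s\in\K$ and $\LL_{s,\rho_n^0}f=f$. By \eqref{eq:pingpong}, this
equation extends $f$ holomorphically to a neighborhood of $\overline\D$. In
particular $\|f\|_\infty\eqdf\max_{z\in\overline\D}\|f(z)\|$ is finite. Cauchy's
formula gives
\[
f(w)=\frac1{2\pi\ii}\int_{\partial\D}\frac{f(\zeta)}{\zeta-w}\,d\zeta,
\qquad w\in\D,
\]
where the integral is over all $2d$ boundary circles. Insert this, with $w=g(z)$,
into the expression \eqref{eq:iterate} for $f=\LL_{s,\rho_n^0}^\ell f$. For
$z\in D_j$ we obtain
\begin{equation}\label{eq:cauchy}
f(z)=\frac1{2\pi\ii}\int_{\partial\D}\rho_n^0(b_{z,\zeta})f(\zeta)\,d\zeta,
\qquad
b_{z,\zeta}\eqdf\sum_{|g|=\ell,\ g\to j}\frac{g'(z)^s}{\zeta-g(z)}\;g^{-1}.
\end{equation}

We estimate the coefficients of $b_{z,\zeta}$. By \eqref{eq:pingpong},
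$|\zeta-g(z)|\ge\mathrm{dist}(\partial\D,\D_0)>0$. By part 1 of Lemma
\ref{lem:distortion},
\[
|g'(z)^s|\le\exp(\pi|\Im(s)|)\,|g'(z)|^{\Re(s)}\le C\|g\|^{-2r_1}.
\]
Here and below, $C$ denotes constants that depend only on the Schottky data, $\K$
and $r$. Using $\omega(g^{-1})=\omega(g)$ and part 3 of the same lemma,
\[
\|b_{z,\zeta}\|_\omega\le C(1+\ell)^2\max_{|g|=\ell}\|g\|^{-2(r_1-r)}
\le C(1+\ell)^2\,4^{-(r_1-r)\lfloor\ell/L\rfloor}.
\]
Combining this with \eqref{eq:uniform} and \eqref{eq:cauchy}, and taking the
supremum over $z\in\D$, gives
\[
\|f\|_\infty\le C\eta^{-1}(1+\ell)^2\,4^{-(r_1-r)\lfloor\ell/L\rfloor}\,
\|f\|_\infty .
\]
None of $C$, $\eta$, $L$ depends on $\ell$, $n$ or $s$. We may therefore fix
$\ell$ at the outset so that the factor in front of $\|f\|_\infty$ on the right is
less than one. Then $f=0$.

Thus, with probability $1-O(n^{-1+\epsilon})$, there is no $s\in\K$ for which $1$
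is an eigenvalue of $\LL_{s,\rho_n^0}$. By Theorem \ref{thm:zeta}, $X_n$ and $X$
then have the same resonances in $\K$, with the same multiplicities.
\hfill$\square$

\begin{thebibliography}{CGTvH26}

\bibitem[Alo86]{Alon}
N.~Alon. Eigenvalues and expanders. \emph{Combinatorica} 6 (1986), 83--96.

\bibitem[BC19]{BC}
C.~Bordenave and B.~Collins. Eigenvalues of random lifts and polynomials of random
permutation matrices. \emph{Ann. of Math.} 190 (2019), 811--875.

\bibitem[Bor16]{Borthwick}
D.~Borthwick. \emph{Spectral theory of infinite-area hyperbolic surfaces}. Second
edition, Progress in Mathematics 318, Birkh\"auser, 2016.

\bibitem[BS87]{BS}
A.~Broder and E.~Shamir. On the second eigenvalue of random regular graphs. In
\emph{28th Annual Symposium on Foundations of Computer Science} (1987), 286--294.

\bibitem[Buc99]{Buchholz}
A.~Buchholz. Norm of convolution by operator-valued functions on free groups.
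\emph{Proc. Amer. Math. Soc.} 127 (1999), 1671--1682.

\bibitem[But98]{Button}
J.~Button. All Fuchsian Schottky groups are classical Schottky groups. In
\emph{The Epstein birthday schrift}, Geom. Topol. Monogr. 1 (1998), 117--125.

\bibitem[CMN24]{CMN}
I.~Calder\'on, M.~Magee and F.~Naud. Spectral gap for random Schottky surfaces.
arXiv:2407.21506.

\bibitem[CGTvH26]{CGTV}
C.-F.~Chen, J.~Garza-Vargas, J.~A.~Tropp and R.~van Handel. A new approach to
strong convergence. \emph{Ann. of Math.} 203 (2026), no.~2. arXiv:2405.16026.

\bibitem[Fri03]{FriedmanRel}
J.~Friedman. Relative expanders or weakly relatively Ramanujan graphs. \emph{Duke
Math. J.} 118 (2003), 19--35.

\bibitem[Fri08]{Friedman}
J.~Friedman. A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem[Haa79]{Haagerup}
U.~Haagerup. An example of a non nuclear $C^*$-algebra, which has the metric
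approximation property. \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem[JN12]{JN}
D.~Jakobson and F.~Naud. On the critical line of convex co-compact hyperbolic
surfaces. \emph{Geom. Funct. Anal.} 22 (2012), 352--368.

\bibitem[LP10]{LP}
N.~Linial and D.~Puder. Word maps and spectra of random graph lifts. \emph{Random
Structures Algorithms} 37 (2010), 100--135.

\bibitem[MdlS24]{MdlS}
M.~Magee and M.~de la Salle. Strong asymptotic freeness of Haar unitaries in
quasi-exponential dimensional representations. arXiv:2409.03626.

\bibitem[MN20]{MN1}
M.~Magee and F.~Naud. Explicit spectral gaps for random covers of Riemann
surfaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 132 (2020), 137--179.

\bibitem[MN21]{MN2}
M.~Magee and F.~Naud. Extension of Alon's and Friedman's conjectures to Schottky
surfaces. arXiv preprint, June 2021.

\bibitem[MPvH25]{MPvH}
M.~Magee, D.~Puder and R.~van Handel. Strong convergence of uniformly random
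permutation representations of surface groups. arXiv:2504.08988.

\bibitem[MM87]{MM}
R.~Mazzeo and R.~Melrose. Meromorphic extension of the resolvent on complete
spaces with asymptotically constant negative curvature. \emph{J. Funct. Anal.} 75
(1987), 260--310.

\bibitem[Nic94]{Nica}
A.~Nica. On the number of cycles of given length of a free word in several random
permutations. \emph{Random Structures Algorithms} 5 (1994), 703--730.

\bibitem[Pat76]{Patterson}
S.~J.~Patterson. The limit set of a Fuchsian group. \emph{Acta Math.} 136 (1976),
241--273.

\bibitem[PP01]{PP}
S.~J.~Patterson and P.~A.~Perry. The divisor of Selberg's zeta function for
Kleinian groups. \emph{Duke Math. J.} 106 (2001), 321--390.

\bibitem[Sul79]{Sullivan}
D.~Sullivan. The density at infinity of a discrete group of hyperbolic motions.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 50 (1979), 171--202.

\end{thebibliography}

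\end{document}
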